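\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\begin{document}
\title{Lifting the CMB constraint on the P-term inflationary model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P-term inflation with one charged hypermultiplet cannot match the observed spectrum, and its cosmic strings are too heavy. We determine how many hypermultiplets are needed to remove these constraints, keeping the minimal K\"ahler potential and allowing only masses that respect ${\cal N}=2$ supersymmetry. For the usual one-loop and supergravity potential, at leading order in slow roll, the answer is three. With three hypermultiplets every pair of values of the spectral index and its running is attained with arbitrarily small string tension $G\mu$. This holds for any number of e-foldings, any gauge coupling and any value of the parameter $f$. With two hypermultiplets and a red spectrum, the tilt or the running must diverge as $G\mu\to0$, and we find the sharp rate. For the range favored by present data, including positive running, we bound the slow-roll parameters of the solutions explicitly.\\
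PACS number(s): 98.80.Cq
\end{abstract}
\maketitle

\section{Introduction}

The cosmic microwave background (CMB) now tests the shape of the inflaton potential in some detail. Planck measures an amplitude $A_s=2.1\times10^{-9}$ and a spectral index $n=0.9649\pm0.0042$ \cite{planck}. Adding ACT and baryon acoustic oscillation data gives $n=0.9743\pm0.0034$ and, when the running is freed, $\alpha\equiv dn/d\ln k=0.0062\pm0.0052$ \cite{act}. Recent CMB limits on the tension $G\mu$ of cosmic strings range from $1.8\times10^{-7}$ to $3.7\times10^{-8}$, depending on the string model, data and priors \cite{cmbstrings}. Pulsar timing limits stable Nambu--Goto networks to about $10^{-10}$ \cite{pta}.

These numbers are a severe test for supersymmetric hybrid inflation, in both its F-term \cite{fterm,lr} and D-term \cite{dterm} versions. P-term inflation \cite{kl} joins the two in an ${\cal N}=2$ gauge theory, with a parameter $0\le f\le1$ that interpolates between them. Wang, Lin and Abdalla \cite{wla} compared it numerically with the first WMAP data. They found that no choice of $f$ and of the gauge coupling $g$ gave $n$ and $\alpha$ together, and argued that the strings could not be made light. Later analyses sharpened the difficulty \cite{constraints}. The minimal models give $n\gtrsim0.98$, and light strings need couplings so small that $n\simeq1$.

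Several remedies are known. A second hypermultiplet of the same mass makes the strings semilocal, but leaves the shape of the potential unchanged \cite{semilocal}. The index or the tension can be lowered by K\"ahler corrections and additional sectors \cite{remedies}, by moduli stabilization \cite{haack}, by soft terms \cite{bdks}, or by a Yukawa coupling much smaller than $g$ \cite{bds}. These mechanisms rely on interactions outside the ${\cal N}=2$ gauge theory. The closest to our work is \cite{bdks}, where a soft linear term turns F-term inflation into a two-field problem in the complex inflaton plane.

Here we stay within the ${\cal N}=2$ theory, coupled to supergravity as in \cite{kl,wla}, and give the hypermultiplets different masses. We use three familiar ideas: the cancellation of Coulomb forces at a symmetric point \cite{burgess}, inflation near an inflection point \cite{inflection}, and curvature perturbations generated by the transverse component of a complex field \cite{ks,bdks}. Our aim is to find the whole set of pairs $(n,\alpha)$ that is compatible with light strings. We show that with three hypermultiplets this set is the entire plane, and that fewer do not suffice. To our knowledge neither statement has been obtained before.

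\section{P-term inflation model with massive hypermultiplets}

We set $M_p=1$. The theory contains a $U(1)$ vector multiplet with neutral scalar $S=z/\sqrt2$, and $N_f$ hypermultiplets $\Phi_{\pm i}$ of unit charge. In ${\cal N}=1$ notation,
\beq
W=g\sum_i(z-m_i)\Phi_{+i}\Phi_{-i}-\frac g2\,\xi_+z,\qquad
D=\sum_i\left(|\Phi_{+i}|^2-|\Phi_{-i}|^2\right)-\xi_3 .
\eeq
The Fayet--Iliopoulos triplet has length $\xi=(|\xi_+|^2+\xi_3^2)^{1/2}$, and $f=|\xi_+|^2/\xi^2$. The complex masses $m_i$ preserve ${\cal N}=2$ supersymmetry. The K\"ahler potential is minimal.

We take $m_1=0$, so that the vacuum in which the first hypermultiplet condenses has $z=W=0$. For distinct masses the other hypermultiplets are massive there. The strings are then the usual local ones, with $\mu=2\pi\xi$ \cite{kl}, that is $G\mu=\xi/4$.

During inflation $\Phi_{\pm i}=0$, and the tree-level potential does not depend on $N_f$:
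\beq
V_{\rm tree}=\frac{g^2\xi^2}{2}\left[1-f+fe^{|S|^2}\left(1-|S|^2+|S|^4\right)\right]
=\frac{g^2\xi^2}{2}\left[1+\frac f8|z|^4+\dots\right].
\eeq
The $i$th hypermultiplet has scalar squared masses $g^2(|z-m_i|^2\pm\xi)$ and fermion mass $g|z-m_i|$. It is stable outside the disc $|z-m_i|^2\le\xi$. Up to a constant, its Coleman--Weinberg potential is
\beq\label{cw}
\frac{g^2\xi^2}{2}\,a\left[\ln|z-m_i|-\frac{\xi^2}{24|z-m_i|^4}+\dots\right],\qquad a\equiv\frac{g^2}{4\pi^2}.
\eeq
Keeping the same terms as \cite{kl,wla}, we obtain
\beq\label{pot}
V=\frac{g^2\xi^2}{2}(1+U),\qquad U=a\sum_{i=1}^{N_f}\ln|z-m_i|+\frac f8|z|^4+{\rm const}.
\eeq

The results below are derived for the potential (\ref{pot}), at leading order in slow roll and with $H^2=g^2\xi^2/6$. The neglected terms are estimated at the end of Sec.~III. We do not consider the regime of very small $g$, where inflation takes place at the edge of an unstable disc.

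\section{The inflationary space}

Let a dot denote the derivative with respect to the e-folding time $t$. The slow-roll equation is $\dot z=-\nabla U$, where vectors in the plane are written as complex numbers. Let $N(z)$ be the time needed to arrive at one of the points $m_i$. Stopping at the edge of the unstable disc instead would change $N$ by about $\xi/2a$, which we neglect. We call the position of the field at horizon crossing the pivot.

Suppose that the masses are distinct. In polar coordinates $(s,\vartheta)$ about $m_i$, both $dt/ds$ and $d\vartheta/ds$ are smooth down to $s=0$. The points that arrive therefore form an open set, on which $N$ depends smoothly on $z$ and on the parameters.

The $\delta N$ formula \cite{deltaN} gives $A_s=(H/2\pi)^2|\nabla N|^2$. This fixes $\xi$, and with it the tension:
\beq\label{tension}
G\mu=\left(\frac{3A_s}{8Q}\right)^{1/2},\qquad Q\equiv a|\nabla N|^2 .
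\eeq
Let $\eta$ be the Hessian matrix of $U$, and let $e=\nabla N/|\nabla N|$. Differentiating $\nabla U\cdot\nabla N=1$ gives
\beq\label{transport}
\frac{d}{dt}\nabla N=\eta\,\nabla N .
\eeq
Since $n-1=\dot Q/Q$ and $\alpha=\dot n$, it follows that
\beq\label{nalpha}
n-1=2\,e\cdot\eta e,\qquad \alpha+(n-1)^2=4|\eta e|^2+2\,e\cdot\dot\eta e .
\eeq

When $U$ is harmonic the flow has the form $\dot z=\overline{v(z)}$ with $v$ holomorphic, and $\eta e=-\overline{v'e}$. Then
\beq\label{holo}
n-1=-2\,\re(v'e^2),\qquad \frac{d}{dt}\arg e=\im(v'e^2),\qquad
\alpha+(n-1)^2=4|v'|^2-2\,\re(v''\bar ve^2).
\eeq
If $F=u+i\psi$ is a primitive of $v$, then $\dot u=|v|^2$ and $\dot\psi=0$. The vector $\nabla\psi$ also obeys (\ref{transport}). It is normal to the trajectory and has length $|v|$. Thus, whenever $e$ is normal to the trajectory,
\beq\label{normal}
n-1=\frac{d}{dt}\ln|v|^2,\qquad \alpha=\frac{d^2}{dt^2}\ln|v|^2 .
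\eeq

For $N_f=1$ we recover the known behavior \cite{lr,wla,kyy}. The solution is $|z|^2=\sqrt{2a/f}\tan\theta$ with $\theta=\sqrt{2af}\,N<\pi/2$, the case $f=0$ being a limit. It gives
\beq\label{one}
N(n-1)=\theta(3\tan\theta-\cot\theta),\qquad
N^2\alpha=-\theta^2(3\sec^2\theta+\csc^2\theta),\qquad
Q=2N\,\frac{\sin\theta\cos^3\theta}{\theta}.
\eeq
At fixed $N$ only a curve in the $(n,\alpha)$ plane is reached, which accounts for the finding of \cite{wla}. On this curve $n\ge1-1/N$, $\alpha<0$ and $Q\le2N$. For $N=50$ the last inequality means $G\mu\ge2.8\times10^{-6}$.

\medskip
We turn to $N_f=2$. Fix $g$, $f$ and $N$, and consider any sequence of solutions with $n\le1$, sub-Planckian values $|z|,|m_2|\le1$, and $Q\to\infty$. We rotate the plane so that $m_2=2m\ge0$, and pass to convergent subsequences when needed.

For $m=0$ the flow is that of (\ref{one}) with $a$ doubled, and $Q$ is bounded. Suppose next that $m$ has a positive limit. The limiting pivot must arrive at some $m_i$, since otherwise its neighbors would need longer than $N$. Smoothness then bounds $Q$ again. Hence $m\to0$. In the variable $w=z/m-1$,
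\beq\label{twoflow}
\dot w=\lambda\left[\,\overline{\left(\frac{w}{1-w^2}\right)}+O\!\left(m^4|1+w|^3\right)\right],\qquad \lambda=\frac{2a}{m^2}\to\infty .
\eeq

We first bound $Q$ by integrating $|\dot Q/Q|\le2\|\eta\|$ back from the circles $|w\mp1|=\sigma$, on which $Q=O(1/\lambda)$. Here $\sigma$ is small and fixed. There are three regions.

(i) For $|w|\le\sigma$ we have $\|\eta\|\le\lambda(1+O(\sigma))$, and the time spent is at most $N$.

(ii) In the rest of $|w|\le2$, outside the two circles, $\|\eta\|=O(\lambda)$. The time spent is $O(1/\lambda)$, because $U$ varies by a bounded amount while $-\dot U=|\nabla U|^2$ exceeds a constant times $\lambda$.

(iii) The circle $|w|=2$ is crossed only inwards. Outside it, $-d|z|/dt\ge a/|z|+f|z|^3/2$ and $\|\eta\|\le10a/|z|^2+3f|z|^2/2$. Hence $\int\|\eta\|dt\le10\ln(1/m)=O(\ln\lambda)$.

As $\sigma$ is arbitrary, we conclude that
\beq\label{Qbound}
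\ln Q\le2\lambda N\,(1+o(1)).
\eeq

We next locate the pivot. Without the small term in (\ref{twoflow}), $\arg(w^2-1)$ is conserved, and every point off the imaginary axis arrives in a time $O(1/\lambda)$. Since $N$ is fixed, the pivot tends to infinity or to a point $w=\pm i\sqrt q$.

Unless $q=0$, $|\nabla U|$ stays bounded below. The component $1/|\nabla U|$ of $\nabla N$ along the trajectory is then bounded, so $Q\to\infty$ forces $e$ to become normal. If $w\to\infty$, (\ref{nalpha}) gives $n-1=(4a/|z|^2+f|z|^2)(1+o(1))>0$, which we have excluded. If $0<q<\infty$, we use (\ref{normal}) with $|v|^2\propto q/(1+q)^2$ and $\dot q=-2\lambda q/(1+q)$:
\beq\label{twona}
\frac{n-1}{\lambda}\to-\frac{2(1-q)}{(1+q)^2},\qquad
\frac{\alpha}{\lambda^2}\to-\frac{4q(3-q)}{(1+q)^4}.
\eeq
The condition $n\le1$ requires $q\le1$, and then $[(1-n)^2+|\alpha|]/\lambda^2\to4/(1+q)^3\ge1/2$. If $q=0$, (\ref{holo}) gives $[\alpha+(n-1)^2]/\lambda^2\to4$ for any $e$. Combining these cases with (\ref{Qbound}), we obtain our first result.

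{\it (A) For $N_f=2$, at fixed $g$, $f$ and $N$, every sub-Planckian solution with $n\le1$ obeys, as $G\mu\to0$,}
\beq\label{A}
(1-n)^2+|\alpha|\ \ge\ \frac{1-o(1)}{8N^2}\,\ln^2\frac{3A_s}{8(G\mu)^2}.
\eeq

The constant cannot be improved. For $f=0$ write $w^2=1+\rho e^{i\chi}$. Then $\chi$ is conserved and $\dot\rho=-2\lambda|w|^2/\rho$, which integrates to
\beq
2\lambda N=|w|^2-1-\cos\chi\,\ln\frac{|w|^2+\rho+\cos\chi}{1+\cos\chi}.
\eeq
Let $\chi\to\pi$ at $\rho=1+q$. Then $2\lambda N\simeq q-1+\ln[4q/(\pi-\chi)^2]$, and
\beq\label{twoQ}
Q\simeq\frac{e^{2\lambda N+1-q}}{2\lambda(1+q)^2}.
\eeq
Letting $q\to1$ from below saturates (\ref{A}). On this family, $N=50$, $n=0.974$ and $G\mu=10^{-10}$ require $\lambda\simeq0.25$ and $q\simeq0.83$. The running is then $\alpha\simeq-0.04$, far outside the observed range.

\medskip
For $N_f=3$ we place the masses near the vertices of an equilateral triangle:
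\beq\label{masses}
m_1=0,\qquad m_{2,3}=\frac m2\left(-3\pm i\sqrt{3+12\kappa^2\delta'}\right),\qquad
m^2=3a\kappa,\qquad \delta'=\delta-\frac32af .
\eeq
Here $\kappa>0$ is small and $\delta$ is complex. With $z=m(w-1)$ and $w=\kappa\zeta$, the slow-roll equation becomes, without further approximation,
\beq\label{full}
\dot\zeta=\overline{\left(\frac{\zeta^2+\delta'}{(1-w)(1+w+w^2+3\kappa^2\delta')}\right)}+\frac32af\,|1-w|^2(1-w).
\eeq
As $\kappa\to0$ this tends, with all derivatives and uniformly on bounded sets, to
\beq\label{limit}
\dot\zeta=\overline{\zeta^2+\delta}.
\eeq
Both $g$ and $f$ have dropped out. Since $Q=|\nabla_\zeta N|^2/3\kappa^3$, the tension is
\beq\label{light}
G\mu=\left(\frac{9A_s}{8}\right)^{1/2}\frac{\kappa^{3/2}}{|\nabla_\zeta N|}\ \le\ 4.9\times10^{-5}\,\kappa^{3/2}\,|\dot\zeta| .
\eeq

We must check that the observables of (\ref{full}) also tend to those of (\ref{limit}). Write $\zeta=x+iy$. Take a compact set of pairs $(\zeta,\delta)$ whose trajectories under (\ref{limit}) escape along the positive real axis, and let $N$ for (\ref{limit}) be the escape time. Conservation of $\psi=\im(\zeta^3/3+\delta\zeta)$ shows that $y\to0$ on these trajectories.

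Choose a large $X$. In the strip $X\le x\le1/2\kappa$, $|y|\le1$, equation (\ref{full}) gives, uniformly for small $\kappa$,
\beq
\dot x\ge x^2/2,\qquad \partial_y\dot x=O(1),\qquad \dot y=O(x),\qquad \dot y|_{y=0}=O(1),\qquad \partial_y\dot y\le-x .
\eeq
The flow therefore points inwards on $y=\pm1$. Also $\partial_y(\dot y/\dot x)<0$, so neighboring trajectories approach each other at equal $x$. The time $\int dx/\dot x$ spent in the strip is thus $O(1/X)$, and its derivative with respect to the entry value of $y$ is $O(X^{-3})$. The same estimates hold for $\kappa=0$.

The trajectory leaves the strip at $w=1/2+O(\kappa)$. In the time $t/\kappa$ the flow of $w$ tends to the complex conjugate of $w^2/(1-w^3)$, which carries $w=1/2$ to $w=1$. The field therefore arrives at $m_1$ after a further time $O(\kappa)$, whose $\zeta$-gradient is $O(\kappa^2)$.

Up to the line $x=X$ we can use smooth dependence on $\kappa$. In the limiting flow, the entry value of $y$ has gradient $\nabla\psi/\dot x|_{x=X}=O(X^{-2})$ with respect to the pivot. Letting $\kappa\to0$ and then $X\to\infty$, we find that $N$ and $\nabla_\zeta N$ converge uniformly. By (\ref{nalpha}), so do $n$ and $\alpha$.

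It remains to find the spectra of (\ref{limit}). This flow is invariant under $\zeta\to\omega\zeta$, $\delta\to\omega^2\delta$, $t\to t/\omega$ for $\omega>0$. The value of $N$ can thus be chosen freely, and the invariant quantities are
\beq
{\cal A}=N(n-1),\qquad {\cal B}=N^2\alpha .
\eeq
We show that they take all values by constructing a loop of solutions that winds around any given point.

Consider the flows
\beq
v=\zeta+e^{i\gamma}\zeta^2,\qquad F=\frac{\zeta^2}{2}+e^{i\gamma}\frac{\zeta^3}{3},\qquad 0\le\gamma\le\frac\pi2 .
\eeq
The critical values of $F$ are $F_c=0$ and $F_c=e^{-2i\gamma}/6$, and $|v'|=1$ at both saddles. Neither value lies in the half-plane $\psi>0$. The inverse $\zeta(F)$ that behaves as $\sqrt{2F}$, in the first quadrant, near $F=0$ therefore extends to the whole half-plane, continuously in $\gamma$.

Each horizontal line in this half-plane is a trajectory that escapes to infinity. A translation and a rotation, continuous in $\gamma$, bring the flow to the form (\ref{limit}) with escape along the positive real axis. The escape time is
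\beq\label{Nint}
N(u,\psi)=\int_u^\infty\frac{du'}{|v|^2}.
\eeq
It converges together with its $\psi$ derivative, because $v\simeq{\rm const}\times F^{2/3}$ at large $F$.

Near a critical value at which the branch is singular, $v^2$ equals $2v'(F-F_c)$, with $v'$ taken at the saddle, times a power series in $(F-F_c)^{1/2}$ that starts with 1. Uniformly in $\gamma$, this gives
\beq
\frac1{|v|^2}=\frac{1+O(|F-F_c|^{1/2})}{2|F-F_c|},\qquad
\partial_\psi\frac1{|v|^2}=-\frac{\psi-\im F_c}{2|F-F_c|^3}+O(|F-F_c|^{-3/2}).
\eeq
The leading term in the derivative is negative at both critical values. Its integral across $F_c=0$ is $-1/\psi+O(1)$.

Fix a small $u_0>0$ and a large $u_1$, and consider the rectangle $0\le\gamma\le\pi/2$, $-u_1\le u\le-u_0$, at fixed $\psi$. As $\psi\to0^+$ we have, uniformly on the rectangle,
\beq\label{div}
N\to\infty,\qquad \partial_\psi N\le-\frac1\psi+O(\psi^{-1/2}).
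\eeq
On the other hand $\partial_uN=-|v|^{-2}$. Hence $e$ becomes normal to the trajectory wherever $v$ stays away from zero, and (\ref{normal}) applies in the limit. We examine the four sides.

(i) On $u=-u_0$ and $u=-u_1$ we use $d\ln|v|^2/dt=2|v|^2\,\re(v'/v^2)$. We have $v'/v^2\simeq1/(2F)$ for small $F$ and $v'/v^2\simeq2/(3F)$ for large $F$. Thus $n<1$ on both sides.

(ii) On $\gamma=0$ the limiting trajectory is the hyperbola $y^2=3x(1+x)$, $x>0$. There $\dot x=-2x(1+x)$ and $|v|^2=x(1+x)(4x+1)(4x+3)$. The speed decreases strictly, so again $n<1$.

(iii) On $\gamma=\pi/2$ the limiting trajectory meets the second saddle, $\zeta=i$, at $u=-1/6$. The substitution $\zeta=i+i\tilde\zeta$ turns this flow into the one with $\gamma=0$. For $u<-1/6$ the trajectory is therefore half of the hyperbola in (ii), and $n<1$. For $u>-1/6$ it is the segment $\zeta=iy$, $0<y<1$, on which $|v|=-\dot y=y(1-y)$. This gives
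\beq
n-1=2(2y-1),\qquad \alpha=-4y(1-y).
\eeq
In a small fixed neighborhood of $\zeta=i$ we use (\ref{holo}) instead. It gives $\alpha+(n-1)^2\ge4|v'|^2-4|v|>1$ for any $e$.

For all small $\psi$, the image of the boundary in the plane $(n-1,\alpha)$ thus stays a fixed distance from the origin. It can meet the half-line $n=1$, $\alpha>0$ only on side (iii). That side is a single trajectory, along which $\alpha=\dot n$, so all crossings are transverse and have the same direction. There is at least one, because $n-1$ is negative at $u=-u_1$ and positive at $y=3/4$. The loop therefore has nonzero winding number about the origin.

Multiplying the two coordinates by $N$ and $N^2$ preserves this winding number. By (\ref{div}), it also moves the loop outside any given disc once $\psi$ is small enough. The loop $({\cal A},{\cal B})$ then winds around any prescribed point.

To return to finite $\kappa$, let $N_*$ be the required number of e-foldings. Rescale each solution in the rectangle so that its escape time runs over $[N_*/2,2N_*]$. On the resulting compact three-dimensional box, the map to $({\cal A},{\cal B},N)$ has nonzero Brouwer degree at the prescribed value. The corresponding map for (\ref{full}) converges to it uniformly, and so has the same degree for small $\kappa$. It therefore takes the prescribed value exactly. Together with (\ref{light}) this proves our main result.

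{\it (B) Let $g>0$, $0\le f\le1$, $N>0$ and real numbers $n$ and $\alpha$ be given. For every sufficiently small $\kappa$ there are masses (\ref{masses}) and a slow-roll trajectory of (\ref{pot}), ending at $m_1$, with exactly these values of $N$, $n$ and $\alpha$. At the observed $A_s$ its string tension is $G\mu=O(\kappa^{3/2})$, which can be made arbitrarily small.}

\medskip
This argument does not control $\eta$, and so does not tell us how accurate slow roll is for a given pair. For the observed range we now give a second construction that does.

Take $\delta=1$, so that
\beq
\dot x=1+x^2-y^2,\qquad \dot y=-2xy,\qquad \psi=y\,(1+x^2-y^2/3).
\eeq
On the real axis $e=-1$ and $x=\cot\theta$, where $\theta\in(0,\pi)$ is the escape time. This is the known inflection point solution \cite{inflection},
\beq\label{axis}
{\cal A}=-4\theta\cot\theta,\qquad {\cal B}=-\frac{4\theta^2}{\sin^2\theta}\equiv{\cal B}_0({\cal A}).
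\eeq
Here ${\cal A}$ increases strictly from $-4$ to $\infty$, and the running is always negative.

Now consider the channel $0\le y<1$, $0\le\psi\le72/125$. Since $\psi\ge5/(6\sqrt2)>72/125$ at $y^2=1/2$, we have $y^2<1/2$ throughout. Then $1/2+x^2\le\dot x\le1+x^2$, so that
\beq\label{Nrange}
{\rm arccot}\,x\le N\le\sqrt2\,\pi .
\eeq
For $x\to+\infty$ we have $N\simeq1/x$ and $\partial_\psi N|_x=\int_x^\infty2y\,dx/\dot x^3=O(x^{-7})$. Hence $e\to-1$ and ${\cal A}\to-4$.

On the upper edge of the channel, $r^2\equiv|\zeta|^2=\psi/y-1+4y^2/3$ has its minimum $11/25$ at $y=3/5$. Put $\Delta=\arg(\zeta e^2)$. Equation (\ref{holo}) gives
\beq
n-1=-4r\cos\Delta,\qquad \dot\Delta=4r(\sin\Delta-b),\qquad b=\frac{y\,(1+3r^2-4y^2)}{4r^3}\ge0 .
\eeq
Maximizing over $y$ at fixed $r$,
\beq
b\le\frac14\left(1+\frac1{3r^2}\right)^{3/2}\le\frac14\left(\frac{58}{33}\right)^{3/2}<\frac35 .
\eeq
At late times $\Delta\to0$. At $\Delta=\pm\arcsin(3/5)$ the sign of $\dot\Delta$ is that of $\Delta$, so these values cannot be reached backwards in time. Thus $\cos\Delta\ge4/5$ along the whole edge. Using (\ref{Nrange}) and the fact that $r\,{\rm arccot}\,r$ increases, we find there
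\beq\label{edge}
{\cal A}\le-\frac{16}{5}\,r\,{\rm arccot}\,r\le-\frac{16\sqrt{11}}{25}\arcsin\frac56<-2 .
\eeq
Finally, for any $\delta>0$ the last formula in (\ref{holo}) implies
\beq\label{apriori}
\alpha+(n-1)^2\ge16r^2-4|\zeta^2+\delta|\ge12r^2-4\delta .
\eeq

Choose a target with ${\cal A}_*\ge-2$ and ${\cal B}_*>{\cal B}_0({\cal A}_*)$, and cut the channel at $x=\pm X$ with $X$ large. Consider the half-line ${\cal A}={\cal A}_*$, ${\cal B}\le{\cal B}_*$. The image of the upper edge misses it by (\ref{edge}). The right end misses it because ${\cal A}\to-4$. The left end misses it because ${\cal B}+{\cal A}^2\ge(\pi/2)^2(12X^2-4)$ there. The real axis crosses it exactly once, below the target. The winding number about the target is therefore $\pm1$, and we pass to finite $\kappa$ as before.

After rescaling to the physical $N$, (\ref{Nrange}) gives $\delta\le2\pi^2/N^2$. Since $\|\eta\|=2r$, (\ref{apriori}) yields the following statement.

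{\it (C) If $n\ge1-2/N$ and $N^2\alpha>{\cal B}_0(N(n-1))$, the solution in (B) can be chosen with real $\delta>0$ so that, up to terms that vanish with $\kappa$,}
\beq\label{C}
\delta\le\frac{2\pi^2}{N^2},\qquad 3\|\eta\|^2\le\alpha+(n-1)^2+\frac{8\pi^2}{N^2}\quad\hbox{\it at the pivot}.
\eeq

For these $n$ the range includes all $\alpha\ge0$. For $N=50$ and the central values $n=0.9743$, $\alpha=0.0062$ of \cite{act}, we get $\|\eta\|<0.12$ and $G\mu<5.5\times10^{-7}\kappa^{3/2}$. As $y^2<\delta/2$ and $x$ increases, $\|\eta\|$ stays below $0.2$ until the final acceleration at $x>0$.

An example in closed form is the boundary case (\ref{axis}) with $\theta=4/3$, $N=50$ and $\delta=(\theta/N)^2$. It has $1/|\nabla_\zeta N|=|\alpha|/4$, and gives
\beq\label{example}
n=0.974,\qquad \alpha=-0.0030,\qquad G\mu=3.7\times10^{-8}\,\kappa^{3/2}.
\eeq
For $\kappa=10^{-2}$ the tension is $4\times10^{-11}$, below all the limits quoted in Sec.~I.

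\medskip
We close with order-of-magnitude estimates of the effects left out of (\ref{pot}) and of slow roll. Take (\ref{example}) with $\kappa=10^{-2}$ and $g=0.03$. Then $a=2.3\times10^{-5}$, $m=8\times10^{-4}$ and $\xi=1.5\times10^{-10}$. The field is far below the Planck scale, and $\xi/m^2\simeq2\times10^{-4}$ shows that it is far from the unstable discs.

A correction to the slope at the center of the triangle is absorbed in $\delta'$, so what matters is the correction to $\eta$. The second term in (\ref{cw}) contributes about $a\xi^2/m^6\sim10^{-6}$, independently of $\kappa$. Planck-suppressed corrections to the gauge loop contribute about $a$, up to logarithms. Both are negligible compared with $1/N$.

As usual near an inflection point, slow roll fails at $|\zeta|\sim1$, shortly before the end. This shifts $N$ by a few units, which is harmless because $N$ is arbitrary in (B) and (C). The last stage hardly affects the direction of $\nabla N$, since the exit point depends on the pivot through $|\nabla_\zeta\psi|\sim N^{-2}$, while $|\nabla_\zeta N|\sim N^2$. The field then reaches the unstable disc with speed of order $g^2\xi$ in cosmic time. The tachyonic mass is of order $g\sqrt\xi$, so the growth exponent in one crossing is of order $1/g$ and the waterfall is prompt.

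\section{Conclusion}

We have found how the constraints on P-term inflation depend on the number of hypermultiplets. With one, the spectral index and its running lie on a curve and the strings are heavy, which is the obstruction met in \cite{wla}. With two, the strings can be made light, but a red spectrum then obeys the sharp bound (\ref{A}). With three, every pair $(n,\alpha)$ occurs with arbitrarily light strings, for all $f$, $g$ and $N$. Three is therefore the smallest number of unit-charge hypermultiplets for which the potential (\ref{pot}) has this property. In particular, the red tilt and positive running mildly preferred by ACT arise with small slow-roll parameters from trajectories that pass beside an inflection point. No K\"ahler correction or soft term is needed, and the ${\cal N}=2$ relation between the couplings is kept.

These are existence results at leading order in slow roll. The masses must form an equilateral triangle to a relative accuracy $\kappa^2|\delta|$, about $10^{-7}$ in our example, and the field must start near its center. In the rigid theory the exact triangle has a $Z_3$ symmetry, so a small distortion is technically natural. We have not studied how likely the initial conditions are, nor the higher runnings and non-Gaussianity of the curved trajectories. For $f<1$ the model shares with \cite{kl} the known difficulty of a constant Fayet--Iliopoulos D-term in supergravity \cite{fi}. Our results include the case $f=1$, where that term is absent.

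\begin{thebibliography}{99}
\bibitem{planck} Y. Akrami {\it et al.} (Planck Collaboration), arXiv:1807.06211.
\bibitem{act} T. Louis {\it et al.} (ACT Collaboration), arXiv:2503.14452; E. Calabrese {\it et al.} (ACT Collaboration), arXiv:2503.14454.
\bibitem{cmbstrings} L. Caloni, R. Z. Ferreira, L. Sousa and C. Winckler, arXiv:2602.20050; J. Raidal, A. Avgoustidis, E. Copeland and A. Moss, arXiv:2602.18272.
\bibitem{pta} A. Afzal {\it et al.} (NANOGrav Collaboration), arXiv:2306.16219.
\bibitem{fterm} E. J. Copeland, A. R. Liddle, D. H. Lyth, E. D. Stewart and D. Wands, Phys. Rev. D {\bf 49}, 6410 (1994); G. Dvali, Q. Shafi and R. Schaefer, Phys. Rev. Lett. {\bf 73}, 1886 (1994).
\bibitem{lr} A. Linde and A. Riotto, Phys. Rev. D {\bf 56}, 1841 (1997).
\bibitem{dterm} P. Bin\'etruy and G. Dvali, Phys. Lett. B {\bf 388}, 241 (1996); E. Halyo, Phys. Lett. B {\bf 387}, 43 (1996).
\bibitem{kl} R. Kallosh and A. Linde, hep-th/0306058; R. Kallosh, hep-th/0109168.
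\bibitem{wla} B. Wang, C.-Y. Lin and E. Abdalla, hep-th/0309175.
\bibitem{constraints} J. Rocher and M. Sakellariadou, hep-ph/0412143; R. Jeannerot and M. Postma, hep-ph/0503146; R. Battye, B. Garbrecht and A. Moss, astro-ph/0607339 and arXiv:1001.0769; C. Burrage and A. C. Davis, arXiv:0707.3610.
\bibitem{semilocal} J. Urrestilla, A. Ach\'ucarro and A. C. Davis, hep-th/0402032; K. Dasgupta, J. P. Hsu, R. Kallosh, A. Linde and M. Zagermann, hep-th/0405247.
\bibitem{remedies} O. Seto and J. Yokoyama, hep-ph/0508172; C.-M. Lin and J. McDonald, hep-ph/0604245; K. Kadota, T. Kobayashi and K. Sumita, arXiv:1707.00813.
\bibitem{haack} M. Haack, R. Kallosh, A. Krause, A. Linde, D. L\"ust and M. Zagermann, arXiv:0804.3961.
\bibitem{bdks} W. Buchm\"uller, V. Domcke, K. Kamada and K. Schmitz, arXiv:1404.1832.
\bibitem{bds} W. Buchm\"uller, V. Domcke and K. Schmitz, arXiv:1406.6300.
\bibitem{burgess} C. P. Burgess, M. Majumdar, D. Nolte, F. Quevedo, G. Rajesh and R.-J. Zhang, hep-th/0105204.
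\bibitem{inflection} J. C. Bueno Sanchez, K. Dimopoulos and D. H. Lyth, hep-ph/0608299; R. Allahverdi and A. Mazumdar, hep-ph/0610069; D. Baumann, A. Dymarsky, I. R. Klebanov and L. McAllister, arXiv:0706.0360.
\bibitem{ks} K. Kadota and E. D. Stewart, hep-ph/0304127.
\bibitem{deltaN} M. Sasaki and E. D. Stewart, Prog. Theor. Phys. {\bf 95}, 71 (1996). For the backward evolution of $\nabla N$ see S. Yokoyama, T. Suyama and T. Tanaka, arXiv:0705.3178.
\bibitem{kyy} M. Kawasaki, M. Yamaguchi and J. Yokoyama, Phys. Rev. D {\bf 68}, 023508 (2003).
\bibitem{fi} P. Bin\'etruy, G. Dvali, R. Kallosh and A. Van Proeyen, hep-th/0402046; Z. Komargodski and N. Seiberg, arXiv:0904.1159.
\end{thebibliography}
\end{document}
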